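# Associative subalgebras determine a JBW algebra: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamhalter and Turilova proved that, apart from type $I_2$ summands and $\mathbb R\oplus\mathbb R$, every order isomorphism between the posets of unital associative JB subalgebras of two JBW algebras is implemented by a unique Jordan isomorphism. The known proofs combine a reconstruction theorem for subalgebra posets with the Mackey–Gleason theorem for JBW algebras. We give a short proof that uses neither and quotes only textbook facts.

## 1. Introduction

For a nonzero JBW algebra $A$, let $\mathcal S(A)$ be the set of norm-closed associative subalgebras containing $1$, ordered by inclusion.

**Theorem** (Hamhalter–Turilova [11, Theorem 2.1]). *Let $A$ be a JBW algebra that has no type $I_2$ direct summand and is not isomorphic to $\mathbb R\oplus\mathbb R$. Let $B$ be any JBW algebra. For every order isomorphism $\varphi:\mathcal S(A)\to\mathcal S(B)$ there is a unique Jordan isomorphism $\psi:A\to B$ such that $\varphi(C)=\psi(C)$ for all $C\in\mathcal S(A)$.*

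### Previous proofs

The proof in [11] starts from Hamhalter's theorem for associative algebras [10], which uses Mendivil's work on lattices of compactifications; see [15] for a variant. It glues the resulting isomorphisms of maximal associative subalgebras by a case analysis. Linearity then comes from the Mackey–Gleason theorem of Bunce and Wright [1, 2].

Döring and Harding [6] took another route for abelian von Neumann subalgebras. They recover the projection lattice by a theorem of Harding and Navara [14] and then apply Dye's theorem [7]. Harding, Heunen, Lindenhovius and Navara [13] later recovered the lattice directly, by means of "directions". For JBW algebras this route needs the Jordan version of Dye's theorem, which is again deduced from the Mackey–Gleason theorem ([3], [16, Theorem 4.16]). It also needs an argument for subalgebras not generated by projections.

The Mackey–Gleason theorem is by far the deepest ingredient of both routes. It builds on the work of Gleason, Christensen and Yeadon, and its proof requires a continuity theorem and separate arguments for the different types of algebra. See [8] for a recent treatment.

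### What is new

The statement is unchanged; the proof is new. Its main point is that the following elementary lemma can replace the Mackey–Gleason theorem.

Write $P(A)$ for the set of projections of $A$. A *measure* is a function $\mu:P(A)\to[0,1]$ that is additive on orthogonal pairs and has $\mu(1)=1$.

**Key Lemma.** *Let $A$ have no type $I_2$ summand. Let $e,q\in P(A)$ with $e\ne0$, and let $\varepsilon>0$. Then there is a nonzero projection $p\le e$ such that $|\mu(q)-\nu(q)|\le\varepsilon$ for all measures $\mu,\nu$ with $\mu(p)=\nu(p)=1$.*

Because $p$ may be shrunk, the proof needs no type decomposition. Because the measures are concentrated on $p$, it needs no continuity theorem. Linearity follows in one paragraph. This also proves Dye's theorem for JBW algebras. Proofs without Gleason's theorem exist for von Neumann algebras, by coordinatization [7, 17], but I know of no earlier one for general JBW algebras.

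The reconstruction theorems are replaced by a count inside four-dimensional algebras and one application of the Stone–Weierstrass theorem.

Several ideas are borrowed. Distinguishing $p$ from $1-p$ through the subalgebras covering $\operatorname{span}\{1,p\}$ is the idea behind the directions of [13]. Lemma 1 is Piron's elementary special case of Gleason's theorem ([18]; see also [5]), and it is proved here in full. Section 4.2 is an instance of Halmos's analysis of two projections [9]. Testing a measure on copies of the $3\times3$ matrices is familiar from work on the Mackey–Gleason problem, such as [4].

## 2. Textbook facts

We write $\{xyz\}$ for the Jordan triple product, $U_xy=\{xyx\}$, and $c(p)$ for the central cover of $p$. A *partition* is a finite set of nonzero orthogonal projections with sum $1$. A *symmetry* is an element $s$ with $s^2=1$; then $U_s$ is an involutive automorphism fixing the centre. A projection $p$ is *abelian* if $U_pA$ is associative. If a nonzero central projection is the sum of two orthogonal abelian projections exchanged by a symmetry, it is the unit of a type $I_2$ summand [12, 5.3.3].

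We use the following facts from [12].

**Spectral theory** [12, Chapters 3–4]. Each member of $\mathcal S(A)$ is isomorphic to some $C(X)$ with $X$ compact Hausdorff, and its weak\* closure is an associative JBW algebra. Each $U_pA$ is a JBW algebra with unit $p$. Elements of a JBW algebra have spectral projections, so the linear combinations of partitions are norm dense. Each nonzero projection has value $1$ in some state. Jordan isomorphisms are isometric.

**Shirshov–Cohn theorem** [12, 7.2.5]. The closed subalgebra generated by $1$ and two elements is isomorphic to a Jordan algebra of self-adjoint operators on a Hilbert space $H$, with $1$ acting as the identity. There $\{xyz\}=\frac12(xyz+zyx)$. When we use this, we say that we *represent* the two elements.

**Comparison.** If $p,g$ are projections and $c(p)\circ g\ne0$, there are a nonzero projection $p_0\le p$ and a symmetry $s$ with $U_sp_0\le g$. This is immediate from the comparison theorem [12, 5.2.13].

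## 3. Proof of the theorem from the Key Lemma

For a projection $p$, put $[p]=\operatorname{span}\{1,p\}$.

### Step 1. From subalgebras to projections

*We construct a bijection $\theta:P(A)\to P(B)$ that is additive on orthogonal pairs and satisfies $\theta(1)=1$ and $\varphi[p]=[\theta(p)]$.*

If $x_1,\dots,x_n$ are distinct points of $X$, the conditions $f(x_1)=\dots=f(x_j)$, for $1\le j\le n$, define a chain of $n$ closed unital subalgebras of $C(X)$. Hence $\dim C\in\mathbb N\cup\{\infty\}$ is the supremum of the sizes of finite chains below $C$, and $\varphi$ preserves dimension. The finite-dimensional members of $\mathcal S(A)$ are the spans of partitions, ordered by refinement.

Fix $p\neq0,1$, and call $p$ and $1-p$ the *halves* of $[p]$. They are not both minimal in $A$. Otherwise either $p$ is central and $A\cong\mathbb R\oplus\mathbb R$, or comparison gives a symmetry exchanging the halves and $A$ has type $I_2$. So $[p]$ lies in some three-dimensional $T\in\mathcal S(A)$. The partition of $T$ splits one half and *keeps* the other.

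**Claim.** *Two distinct three-dimensional members $S,T\supset[p]$ keep different halves if and only if they are the only members strictly between $[p]$ and some four-dimensional member $F$.*

If they keep different halves, perform both splittings to obtain $F$. Conversely, a four-dimensional $F\supset[p]$ divides the halves into $2+2$ or $1+3$ parts. In the first case there are exactly two intermediate members, and they keep different halves. In the second case there are three. This proves the claim, which holds equally in $B$.

It follows that $S$ and $T$ keep the same half of $[p]$ exactly when $\varphi(S)$ and $\varphi(T)$ keep the same half of $\varphi[p]$. Let $\theta$ send the half kept by $T$ to the half kept by $\varphi(T)$, and the other half to the other half. This is independent of $T$. With $\theta(0)=0$ and $\theta(1)=1$, we obtain a bijection satisfying
$$\varphi[p]=[\theta(p)],\qquad \theta(1-p)=1-\theta(p).$$

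If $\{p,q,r\}$ is a three-element partition with span $T$, then $T$ keeps each of $p,q,r$. So $\theta(p),\theta(q),\theta(r)$ are the three minimal projections of $\varphi(T)$, and
$$\theta(p+q)=1-\theta(r)=\theta(p)+\theta(q).$$
The remaining cases of additivity, $p=0$, $q=0$ and $p+q=1$, are immediate.

### Step 2. Linearity

*We show that $\theta$ extends to a Jordan isomorphism $\psi:A\to B$.*

Take arbitrary $q_1,\dots,q_n\in P(A)$ and $\lambda_1,\dots,\lambda_n\in\mathbb R$, and put
$$a=\sum\lambda_iq_i,\qquad b=\sum\lambda_i\theta(q_i).$$
We claim that $\|b\|\le\|a\|$. Changing all signs if necessary, assume that $\|b\|$ lies in the spectrum of $b$. Let $\varepsilon>0$. The spectral projection of $b$ for $[\|b\|-\varepsilon,\|b\|]$ is nonzero; write it as $\theta(e)$.

Apply the Key Lemma to $q_1,\dots,q_n$ in turn, obtaining $e\ge p_1\ge\dots\ge p_n\ne0$. Choose states $\sigma$ of $A$ and $\rho$ of $B$ with $\sigma(p_n)=\rho(\theta(p_n))=1$. The measures $\sigma|_{P(A)}$ and $\rho\circ\theta$ both equal $1$ on $e$ and on every $p_i$. Hence they differ by at most $\varepsilon$ on every $q_i$, and
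$$\|b\|-\varepsilon\le\rho(b)\le\sigma(a)+\varepsilon\sum|\lambda_i|\le\|a\|+\varepsilon\sum|\lambda_i|.$$
Letting $\varepsilon\to0$ proves the claim.

Thus $a\mapsto b$ is well defined and extends to a linear contraction $\psi:A\to B$. Since $\theta$ maps partitions to partitions, $\psi(a^2)=\psi(a)^2$ and $\|\psi(a)\|=\|a\|$ whenever $a$ is a linear combination of a partition. By density, $\psi$ is an isometric Jordan homomorphism. Its range is closed and contains $P(B)$, so it is onto.

### Step 3. Implementation and uniqueness

The order automorphism $\chi(C)=\psi^{-1}(\varphi(C))$ of $\mathcal S(A)$ fixes every $[p]$. It therefore fixes every member that is the closed span of its projections, since such a member is a supremum of algebras $[p]$.

Now let $C\in\mathcal S(A)$ be arbitrary, and let $M\cong C(X)$ be its weak\* closure. For $x,y\in X$, possibly equal, put
$$M_{xy}=\{f\in M:f(x)=f(y)\}.$$
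Each $M_{xy}$ is the closed span of its projections. Indeed, approximate $f\in M_{xy}$ within $\varepsilon$ by a finite-valued $g\in M$, and change the value $g(y)$ to $g(x)$ on the clopen set where it is taken. This gives a finite-valued element of $M_{xy}$ within $3\varepsilon$ of $f$.

So $\chi$ fixes every $M_{xy}$. By the Stone–Weierstrass theorem, $C$ is the intersection of those $M_{xy}$ that contain it. Since $\chi$ preserves infima, $\chi(C)=C$. That is, $\varphi(C)=\psi(C)$.

Finally, any Jordan isomorphism implementing $\varphi$ sends the half of $[p]$ kept by $T$ to the half of $\varphi[p]$ kept by $\varphi(T)$. So it agrees with $\theta$ on projections, and it equals $\psi$ by density. ∎

## 4. Proof of the Key Lemma

In $\mathbb R^3$, a measure concentrated on one line is uniquely determined (Lemma 1). Two projections supply two orthogonal directions, and the absence of a type $I_2$ summand supplies a third (Lemma 2). This lets us apply Lemma 1 inside $A$ (Lemma 3).

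### 4.1. The sphere

Let $S^2$ be the unit sphere of $\mathbb R^3$. Put $n=(1,0,0)$ and $\tau(x)=\langle x,n\rangle^2$.

**Lemma 1.** *Suppose that $m:S^2\to[0,1]$ has sum $1$ on every orthonormal basis and that $m(n)=1$. Then $m=\tau$.*

*Proof.* The function $m$ is even and vanishes on $n^\perp$. Given $x\in S^2$, take a unit vector $y$ orthogonal to $x$ and $n$. Orthonormal bases of the same plane have the same $m$-sum, so
$$m(x)=m(cx+dy)+m(dx-cy)\qquad(c^2+d^2=1).\tag{1}$$
The two vectors on the right have $\tau$-values $c^2\tau(x)$ and $d^2\tau(x)$. Iterating, for each $j\ge1$ we find unit vectors $x_1,\dots,x_j$ with
$$m(x)=m(x_1)+\dots+m(x_j),\qquad\tau(x_i)=\tau(x)/j.\tag{2}$$

Next write $\mathbb R^3=\mathbb R\times\mathbb C$. For $z\ne0$ let $G(z)$ be the value of $m$ at the unit vector along $(1,z)$. Taking $y$ along $(0,iz)$ in (1) gives $G((1+it)z)\le G(z)$ for all real $t$. Every $Re^{i\gamma}$ with $R>1$ is a product of such factors:
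$$Re^{i\gamma}=\bigl(1+i\tan(\gamma/N)\bigr)^N(1+it)(1-it),$$
where $N$ is large and $1+t^2=R\cos^N(\gamma/N)$. Hence $G(z')\le G(z)$ whenever $|z'|>|z|>0$. In other words,
$$0<\tau(x')<\tau(x)<1\quad\Longrightarrow\quad m(x')\le m(x).\tag{3}$$

Now let $j,N$ be positive integers with $j/N<\tau(x)<1$. Splitting $n$ into $N$ terms by (2) gives an $x'$ with $\tau(x')=1/N$ and $m(x')\ge1/N$. Split $x$ into $j$ terms by (2). By (3), each term is at least $m(x')$, so $m(x)\ge j/N$. Thus $m\ge\tau$ everywhere, the cases $\tau=0$ and $\tau=1$ being clear. Both functions have sum $1$ on every orthonormal basis, so they are equal. ∎

### 4.2. Two directions

Fix a projection $q$ and numbers $0<\alpha\le\beta<1$. Call a nonzero projection $p$ *oblique* if
$$\alpha p\le U_pq\le\beta p.$$
This property passes to every nonzero $p_0\le p$, by applying $U_{p_0}$.

For oblique $p$, put $h=U_pq$, and let $D$ be the closed subalgebra generated by $p$ and $h$. Then $D\cong C(X)$ for a compact set $X\subset[\alpha,\beta]$, with $p$ as the unit and $h$ as the function $t\mapsto t$. Define
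$$k=(h-h^2)^{-1/2}\in D,\qquad \hat p=p+U_{q-h}(k^2)\in A.$$

In any represented subalgebra containing $p$ and $q$, the operator
$$u=(q-h)k=(1-p)qpk\tag{4}$$
satisfies $pu=0$ and $u^*u=k(h-h^2)k=p$. So $u$ is a partial isometry, with range $(1-p)qpH$. Consequently
$$\hat p=p+uu^*\ \text{ is the projection onto }\ pH+qpH.\tag{5}$$
Moreover $u+u^*=2(q-h)\circ k$ lies in $A$. Thus $u+u^*+1-\hat p$ is a symmetry of $A$ that exchanges $p$ and $\hat p-p$.

### 4.3. A third direction

**Lemma 2.** *Let $A$ have no type $I_2$ summand, and let $e$ be oblique. There are a nonzero projection $p\le e$ and a symmetry $s$ such that $r=U_sp$ satisfies $r\perp p$ and $\{pqr\}=0$.*

*Proof.* It suffices to arrange $r\perp\hat p$. Indeed, representing $q$ and $p+2r$ then gives $rqp=0$, by (5).

For projections $0\ne p\le g\le e$ we have
$$\hat p\le\hat g,\qquad\text{and}\qquad g\le\hat p\ \Longrightarrow\ g=p.\tag{6}$$
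To see this, represent $q$ and $p+g$. The first assertion follows from (5). For the second, write $\xi\in gH$ as $\eta+q\zeta$ with $\eta,\zeta\in pH$. Then $\xi-\eta\in gH\cap qH$, and this space is zero because $\|gqg\|\le\beta<1$. So $\xi\in pH$.

Suppose that there are no nonzero $p\le e$ and symmetry $s$ with $U_sp\perp\hat p$. Then $c(p)\le\hat p$ for every nonzero $p\le e$. Otherwise comparison would give $0\ne p_0\le p$ and $s$ with $U_sp_0\le1-\hat p\le1-\hat p_0$.

Applying (6) to $g=e\circ c(p)$ now shows that $p=e\circ c(p)$. So every projection of $U_eA$ is a central multiple of $e$, and $e$ is abelian by spectral theory. The projection $\hat e-e$ is exchanged with $e$ by a symmetry, so it too is abelian and lies below $c(e)$. Since $c(e)\le\hat e$, we get $c(e)=e+(\hat e-e)$. This is the unit of a type $I_2$ summand, a contradiction. ∎

### 4.4. The estimate

**Lemma 3.** *Let $p$ be oblique. Let $s$ be a symmetry such that $r=U_sp$ satisfies $r\perp p$ and $\{pqr\}=0$. Then $\alpha\le\mu(q)\le\beta$ for every measure $\mu$ with $\mu(p)=1$.*

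*Proof.* The hypotheses also hold for $1-q$, with bounds $1-\beta$ and $1-\alpha$. So it suffices to prove $\mu(q)\ge\alpha$.

Put $v=2p\circ s$. Representing $p$ and $s$, we have $sp=rs$, hence $psp=0$ and $vp=sp$. This gives the identities
$$U_p(v^2)=p,\qquad U_vp=r,\qquad 2\{pvr\}=v$$
in $A$. Now represent $p+2r$ and $q+v$ instead. The algebra they generate contains $p$, $r$ and $2\{p(q+v)r\}=v$, hence also $q$. With $u$ as in (4), the operators
$$u_1=p,\qquad u_2=u,\qquad u_3=vp$$
satisfy $u_3u_3^*=r$ and $u_i^*u_j=\delta_{ij}p$. Here $ru=0$ because $rqp=2r\{pqr\}=0$.

By a *field* we mean a continuous map $f:X\to S^2$. Its coordinates $f_i$ belong to $D\cong C(X)$. Put
$$T_f=u_1f_1+u_2f_2+u_3f_3,\qquad\pi(f)=T_fT_f^*.$$
We can write $T_f=\sum a_id_i$ with $(a_1,a_2,a_3)=(1,q,v)$ and $d_i\in D$. Therefore $\pi(f)=\sum_{i,j}\{a_i(d_id_j)a_j\}$ lies in $A$.

For any two fields, $T_f^*T_{f'}=\langle f,f'\rangle\in D$. So each $\pi(f)$ is a projection, and pointwise orthogonal fields give orthogonal projections. For three pointwise orthogonal fields these projections sum to $\sum u_iu_i^*\ge p$, which has measure $1$. The constant fields $n$ and $(0,0,1)$ give $p$ and $r$.

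Consider the fields
$$w(t)=(\sqrt t,\sqrt{1-t},0),\qquad f(t)=\sqrt{\alpha/t}\;w(t)+\sqrt{1-\alpha/t}\;(0,0,1).$$
By (4), $T_w=h^{1/2}+(q-h)h^{-1/2}=qh^{-1/2}$, so $\pi(w)\le q$. The range of $T_f$ lies in $T_wH+rH$, so $\pi(f)\le\pi(w)+r$. As $\mu(r)=0$, it follows that
$$\mu(\pi(f))\le\mu(q).$$

The first coordinate of $f$ is the constant $\sqrt\alpha$. Hence $f=\sqrt\alpha\,n+\sqrt{1-\alpha}\,y$ for a field $y$ orthogonal to $n$. The function
$$m(x_1,x_2,x_3)=\mu\bigl(\pi(x_1n+x_2y+x_3\,n\times y)\bigr)$$
on $S^2$ satisfies the hypotheses of Lemma 1. Therefore $\mu(\pi(f))=m(\sqrt\alpha,\sqrt{1-\alpha},0)=\alpha$, and so $\mu(q)\ge\alpha$. ∎

### 4.5. Conclusion

Let $e,q,\varepsilon$ be as in the Key Lemma. Consider the spectrum of $U_eq$ in $U_eA$, a nonempty subset of $[0,1]$.

If it lies in $\{0,1\}$, some nonzero spectral projection $p\le e$ has $U_pq=0$ or $U_pq=p$. Then $p\le1-q$ or $p\le q$, so all measures with $\mu(p)=1$ agree on $q$.

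Otherwise choose an interval $[\alpha,\beta]\subset(0,1)$ of length at most $\varepsilon$ whose interior meets the spectrum. The corresponding spectral projection $e'\le e$ is oblique. Lemma 2, applied to $e'$, gives a nonzero $p\le e'$ that satisfies the hypotheses of Lemma 3. Every measure with $\mu(p)=1$ then has $\mu(q)\in[\alpha,\beta]$. This proves the Key Lemma, and with it the theorem. ∎

## References

1. L. J. Bunce and J. D. M. Wright, Quantum measures and states on Jordan algebras, *Comm. Math. Phys.* 98 (1985), 187–202.
2. L. J. Bunce and J. D. M. Wright, Continuity and linear extensions of quantum measures on Jordan operator algebras, *Math. Scand.* 64 (1989), 300–306.
3. L. J. Bunce and J. D. M. Wright, On Dye's theorem for Jordan operator algebras, *Exposition. Math.* 11 (1993), 91–95.
4. E. Christensen, Measures on projections and physical states, *Comm. Math. Phys.* 86 (1982), 529–538.
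5. R. Cooke, M. Keane and W. Moran, An elementary proof of Gleason's theorem, *Math. Proc. Cambridge Philos. Soc.* 98 (1985), 117–128.
6. A. Döring and J. Harding, Abelian subalgebras and the Jordan structure of a von Neumann algebra, arXiv:1009.4945.
7. H. A. Dye, On the geometry of projections in certain operator algebras, *Ann. of Math.* 61 (1955), 73–89.
8. G. M. Escolano, A. M. Peralta and A. R. Villena, The Mackey–Gleason–Bunce–Wright problem for vector-valued measures on projections in a JBW\*-algebra, arXiv:2509.03213.
9. P. R. Halmos, Two subspaces, *Trans. Amer. Math. Soc.* 144 (1969), 381–389.
10. J. Hamhalter, Isomorphisms of ordered structures of abelian C\*-subalgebras of C\*-algebras, *J. Math. Anal. Appl.* 383 (2011), 391–399.
11. J. Hamhalter and E. Turilova, Structure of associative subalgebras of Jordan operator algebras, arXiv:1111.7240.
12. H. Hanche-Olsen and E. Størmer, *Jordan Operator Algebras*, Pitman, 1984.
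13. J. Harding, C. Heunen, B. Lindenhovius and M. Navara, Boolean subalgebras of orthoalgebras, arXiv:1711.03748.
14. J. Harding and M. Navara, Subalgebras of orthomodular lattices, *Order* 28 (2011), 549–563.
15. K. Landsman and B. Lindenhovius, Symmetries in exact Bohrification, arXiv:1806.04648.
16. B. Lemmens, M. Roelands and M. Wortel, Hilbert and Thompson isometries on cones in JB-algebras, arXiv:1609.03473.
17. M. Mori, Lattice isomorphisms between projection lattices of von Neumann algebras, arXiv:2006.08959.
18. C. Piron, *Foundations of Quantum Physics*, Benjamin, 1976.
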